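\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\s}{\mathbb{S}}
\newcommand{\G}{\mathbb{G}_n}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\text{-}\mathrm{mod}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\LK}{L_{K(n)}}
\newcommand{\kos}[2]{{#1}/\!\!/{#2}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
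\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{exam}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{hyp}[equation]{Hypothesis}

\title[Trivial actions and complex orientations]{Trivial actions and complex orientations in $K(n)$-local homotopy theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a $K(n)$-local $\bbE_\infty$-ring is complex orientable as soon as the first Hopf element vanishes in it, at every prime and every height. This gives a strong form of a conjecture of Ishak, Roitzheim and Williamson for $K(n)$-local symmetric monoidal homotopy theories. We also prove that a $K(n)$-local $\bbE_\infty$-ring is either periodic, with a period depending only on the prime and the height, or detects every stable stem with nonzero complex $e$-invariant.
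\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

The stable homotopy groups of spheres act on every stable homotopy theory, and on an algebraic one all elements of positive degree act by zero. As these groups are unknown, one would like to recognize a trivial action from a few elements, and to know what structure is responsible for it. The model for such a statement is the theorem of Hopkins and Mahowald that an $\bbE_2$-ring with $p=0$ receives an $\bbE_2$-map from $H\bbF_p$, see~\cite[\S 4]{MNN15}. In this paper we prove a statement of the same kind in which $p$ is replaced by the first Hopf element and $H\bbF_p$ by complex cobordism.

\subsection*{Trivial actions and complex orientations}
Following Ishak, Roitzheim and Williamson~\cite{IRW}, we say that $\Ho(\Sp)$ acts \emph{trivially} on a stable homotopy theory $\C$ if $X\wedge\theta=0$ for all $X\in\C$ and all $\theta\in\pi_{>0}\s$. It acts \emph{essentially trivially} if this holds for the Hopf elements, that is, for $\eta$, $\nu$, $\sigma$ and the odd primary classes $\alpha_1$. Motivated by Cohen's decomposition of the stable stems into Toda brackets~\cite{Cohen}, they conjecture that the two conditions agree~\cite[Conjecture 4.13]{IRW}, and they treat the case of height one at an odd prime~\cite[Theorem 4.18]{IRW}. Baker had earlier made a commutative conjecture of the same type: for odd $p$, all positive stems should vanish in a $p$-local $\bbE_\infty$-ring in which $\alpha_1$ does~\cite[\S 4.2]{Baker}.

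Our first theorem proves the $K(n)$-local commutative case of both conjectures, and shows that the reason behind it is a complex orientation. We fix a prime $p$ and a height $n\geq1$, and write $\alpha_1=\eta$ when $p=2$.

\begin{thm*}[\ref{thm:main}]
The following are equivalent for a $K(n)$-local $\bbE_\infty$-ring $R$.
\begin{enumerate}[(i)]
\item The element $\alpha_1$ maps to zero in $\pi_{2p-3}R$.
\item All of $\pi_{>0}\s$ maps to zero in $\pi_*R$.
\item The ring $\pi_*R[1/p]$ has a unit of degree $2d$ with $d$ prime to $p$.
\item The ring spectrum $R$ is complex orientable.
\item There is a map of $\bbE_2$-rings $MU\to R$.
\end{enumerate}
\end{thm*}

There are infinitely many obstructions to a complex orientation, and $\alpha_1$ is only the first. The theorem says that no other needs to be checked, and it assumes neither evenness nor finiteness. For a $K(n)$-local symmetric monoidal homotopy theory it follows that essentially trivial actions are trivial, and that they are exactly the actions which factor through $\Ho(MU\Mod)$, see Corollary~\ref{cor:categories}. Condition (i) does not imply (iv) for $\bbE_2$-rings, or for $\bbE_\infty$-rings which are not $K(n)$-local, see Example~\ref{ex:sharp}.

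\subsection*{Periodicity and the image of $J$}
Our second theorem describes what happens when $\alpha_1$ survives. We say that a stable stem has \emph{nonzero $e$-invariant} if it is detected on the $1$-line of the $p$-local Adams--Novikov spectral sequence. For odd $p$, every nonzero element in the $p$-primary image of $J$ has this property.

\begin{thm*}[\ref{thm:periodic}]
There is an integer $N>0$, depending only on $p$ and $n$, such that every $K(n)$-local $\bbE_\infty$-ring $R$ satisfies exactly one of the following.
\begin{enumerate}[(i)]
\item The ring $\pi_*R$ has a unit of degree $N$, and $N$ annihilates the image of $\pi_{>0}\s$ in $\pi_*R$.
\item The ring $\pi_*R[1/p]$ has no unit of nonzero degree, and every stable stem with nonzero $e$-invariant is nonzero in $\pi_*R$.
\end{enumerate}
If $p-1$ does not divide $n$, then (i) holds if and only if $R$ is complex orientable.
\end{thm*}

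So when $p-1$ does not divide $n$, a $K(n)$-local $\bbE_\infty$-ring detects either the whole $p$-primary image of $J$ or no positive stem at all. Assuming a theorem of Burklund, Clausen and Levy on Galois extensions of the telescopic sphere, we also deduce that an $\bbE_\infty$-ring which kills a single element with nonzero $e$-invariant satisfies the telescope conjecture at every height. Both theorems above then hold for $T(n)$-local rings, see Theorem~\ref{thm:telescope}. Nothing else in the paper depends on that input.

\subsection*{Associative ring spectra}
Without commutativity or localization, the Hopf elements do not control the action on a given object.

\begin{thm*}[\ref{thm:counter}]
There is an associative ring spectrum $R$ such that the Hopf elements act by zero on every compact $R$-module, while $\bar\kappa_2\in\pi_{44}\s$ acts nontrivially on $R$.
\end{thm*}

This disproves the conjecture of~\cite{IRW} for small stable $\infty$-categories, and in the form where it is tested on a compact generator. We do not decide the form in which the Hopf elements must vanish on every object of an arbitrary cocomplete homotopy theory, nor Baker's conjecture before localization.

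\subsection*{Method and earlier work}
The Morava stabilizer group acts on the geometric points of the Morava $E$-theory of $R$, and we show that $R$ is complex orientable exactly when the strict automorphisms act freely. Relating orientability to automorphism groups goes back to Hopkins. The closest earlier work is that of Carrick~\cite{Carrick}, who uses this idea to compute the chromatic defect of higher real $K$-theories.

The new step is to control the stabilizers for an arbitrary $\bbE_\infty$-ring. The cofreeness theorem of Burklund, Schlank and Yuan~\cite{BSY} lifts a point fixed by an automorphism $g$ to an equivariant map into a Lubin--Tate ring. A nullhomotopy of $\alpha_1$ then gives a $g$-invariant lift of the Hasse invariant $v_1$ to characteristic zero. We rule this out by evaluating on formal groups with complex multiplication whose Hasse invariant is nonzero modulo $p$. These are modelled on the quasi-canonical lifts of Gross~\cite{Gross}.

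\subsection*{Conventions}
Spectra are $p$-local, and $\s$ is the sphere spectrum. We write $\wedge$ for the ordinary smash product and $\otimes$ for a localized one. A \emph{homotopy commutative ring} is a commutative monoid in $\Ho(\Sp)$. Units in graded rings are homogeneous. Cohomology of profinite groups is continuous, and an action is \emph{discrete} if all stabilizers of elements are open.

\section{Morava $E$-theory and the cofreeness theorem}\label{sec:background}

This section collects the facts about Morava $E$-theory that we use.

\subsection{The stabilizer group}
Let $\Gamma$ be the Honda formal group law, which is defined over $\bbF_p$ and has $[p](x)=x^{p^n}$. Its endomorphism ring over any field containing $k=\bbF_{p^n}$ is the maximal order $\cO_D$ in a central division algebra $D$ of dimension $n^2$ over $\bbQ_p$. Put $\G=\cO_D^\times\rtimes\mathrm{Gal}(k/\bbF_p)$, and let $S_n\subset\cO_D^\times$ be the pro-$p$ group of strict automorphisms. The group $S_n$ is torsion-free if $p-1$ does not divide $n$. In all cases
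\[U_0=1+p^2\cO_D\subset S_n\]
is a torsion-free open normal subgroup of $\G$.

Let $E$ be the Lubin--Tate spectrum of $(k,\Gamma)$, so that $E_*=E_0[u^{\pm1}]$ with $|u|=2$, and let $\m\subset E_0$ be the maximal ideal. The group $\G$ acts on $E$ by $\bbE_\infty$-maps~\cite{GoerssHopkins}. For an algebraically closed field $L\supset k$ we write $E(L)$ for the Lubin--Tate spectrum of $(L,\Gamma)$. The group $S_n$ acts on it, compatibly with $E\to E(L)$ and trivially on the residue field $L$.

\subsection{Descent}
By~\cite[Propositions 4.22 and 7.10]{HoveyStrickland} there is a tower $\cdots\to V_2\to V_1$ of generalized Moore spectra of type $n$ under $\s$ such that $X\simeq\holim_jX\wedge V_j$ for every $K(n)$-local $X$. Each $V_j$ has a multiplication with a left unit, and $E_*V_j$ is the quotient of $E_*$ by an ideal containing a power of $\m$. For any spectrum $X$ and any finite $V$ of type $n$, the action of $\G$ on $E_*(X\wedge V)$ is discrete. If $X$ is $K(n)$-local, there is a strongly convergent spectral sequence
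\begin{equation}\label{eq:descent}
H^s(\G;E_t(X\wedge V))\Longrightarrow\pi_{t-s}(X\wedge V),
\end{equation}
see~\cite{DevinatzHopkins,BarthelHeard}.

We also need descent along finite Galois extensions in the sense of~\cite{Rognes}. The following argument is standard, compare~\cite{MNN19}.

\begin{lemma}\label{lem:finite}
Let $Q$ be a finite group, $q$ the $p$-part of its order, and $B\to B'$ a $Q$-Galois extension of $K(n)$-local or of $T(n)$-local $\bbE_\infty$-rings with fibre $I$. Let $Y$ be a homotopy commutative ring such that the $B$-module map $I^{\otimes_Bs}\otimes Y\to B\otimes Y$ is null. Then the kernel of
\[\pi_*(B\otimes Y)\longrightarrow\pi_*(B'\otimes Y)^Q\]
is a nilpotent ideal annihilated by $q^s$, and the image contains $x^{q^s}$ for every element $x$ of even degree in the target.
\end{lemma}

\begin{proof}
All $s$-fold composites in the $B'$-based Adams tower of $B\otimes Y$ are null. Its spectral sequence therefore converges strongly, has $E_{s+1}=E_\infty$, and $E_\infty$ vanishes in filtrations at least $s$. Since the extension is Galois, this is the homotopy fixed point spectral sequence with $E_2=H^*(Q;\pi_*(B'\otimes Y))$. It is multiplicative, and $q$ annihilates it in positive filtration. This proves the claim about the kernel. If $y$ has filtration zero and even degree, then $d_r(y^q)=qy^{q-1}d_r(y)=0$. Hence $x^{q^s}$ is a permanent cycle.
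\end{proof}

\subsection{Power operations}
Rezk~\cite{Rezk} constructs from $E$ a monad $\bbT$ on $E_0$-modules such that $\pi_0$ of a $K(n)$-local $\bbE_\infty$-$E$-algebra is naturally a $\bbT$-algebra. We use the following case of the cofreeness theorem of Burklund, Schlank and Yuan, which had also been announced by Rezk.

\begin{thm}[{\cite[\S 3]{BSY}}]\label{thm:cofree}
Let $A$ be a $\bbT$-algebra and $L\supset k$ an algebraically closed field. Reduction modulo $\m$ is a bijection from the set of $\bbT$-algebra maps $A\to E(L)_0$ to the set of $k$-algebra maps $A/\m A\to L$.
\end{thm}

\section{Detecting complex orientability via stabilizers}\label{sec:stabilizers}

In this section we attach a subset of $S_n$ to a $K(n)$-local ring spectrum and show that it decides complex orientability. We then explain what an $\bbE_\infty$-structure adds.

\subsection{Stabilizers}
For a $K(n)$-local homotopy commutative ring $R$ we put
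\[A_*(R)=\pi_*\LK(E\wedge R).\]
This is an $E_*$-algebra with a semilinear action of $\G$. We do not give it a topology.

\begin{defi}
A \emph{geometric point} of $A_0(R)$ is a ring map $x\colon A_0(R)\to L$ to an algebraically closed field with $x(\m)=0$. We write $\Stab(R)$ for the set of $g\in S_n$ such that $x\circ g=x$ for some geometric point $x$. We say that $R$ has \emph{trivial stabilizers} if $\Stab(R)\subseteq\{1\}$.
\end{defi}

The set $\Stab(R)$ is closed under taking powers, and a ring map $R\to R'$ gives an inclusion $\Stab(R')\subseteq\Stab(R)$.

\begin{lemma}\label{lem:jets}
Suppose that the unit of $R$ extends over $\Sigma^{-2}\CP^r$. Then every $g\in\Stab(R)$ satisfies $g(z)\equiv z$ modulo $z^{r+1}$.
\end{lemma}

\begin{proof}
Choose a coordinate $z\in E^0(\CP^\infty)$ lifting that of $\Gamma$. The extension gives a $\G$-invariant element $u^{-1}c(z)$ of $A_*(R)[z]/(z^{r+1})$, where $c(z)=c_1z+\cdots+c_rz^r$ has coefficients in $A_0(R)$ and $c_1$ is a unit. Modulo $\m$, the element $g$ fixes $u$ and sends $z$ to $g^{\pm1}(z)$, with a sign depending on conventions. Let $\bar c$ be the image of $c$ under a geometric point fixed by $g$. Then $\bar c(g^{\pm1}(z))\equiv\bar c(z)$, and $\bar c$ is invertible under composition.
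\end{proof}

\subsection{Free actions}
The converse rests on the following piece of Galois theory.

\begin{lemma}\label{lem:free}
Let a profinite group $P$ act discretely on a commutative ring $B$. Suppose that no element $g\neq1$ fixes a homomorphism from $B$ to an algebraically closed field.
\begin{enumerate}[(i)]
\item For every open normal subgroup $U\subset P$ there is $a\in B^U$ with $\sum_{\gamma\in P/U}\gamma a=1$.
\item If $M$ is a $B$-module with a discrete semilinear $P$-action, then $H^s(P;M)=0$ for $s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $g\in P$ fixes a homomorphism $x\colon B^U\to L$ with $L$ algebraically closed. Since $B$ is integral over $B^U$, there is an extension $\tilde x\colon B\to L$. The group $U$ permutes such extensions transitively. For finite groups this is~\cite[Chapter V, \S2, no.~2]{Bourbaki}, and the profinite case follows by compactness. Thus $\tilde x\circ g=\tilde x\circ h$ for some $h\in U$, and the hypothesis gives $g=h\in U$. By~\cite[Theorem 1.3 and Lemma 1.6]{CHR}, the extension $B^P\subset B^U$ is $P/U$-Galois and its trace is surjective, which proves (i).

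The identity of $M^U$ is then the sum of the $P/U$-conjugates of multiplication by $a$. Hence $H^s(P/U;M^U)=0$ for $s>0$, and (ii) follows by taking the colimit over $U$.
\end{proof}

Let $B_j$ be the image of $A_0(R)\to E_0(R\wedge V_j)$. It is a quotient ring of $A_0(R)$ in which $\m$ is nilpotent and on which $\G$ acts discretely. The maps $B_{j+1}\to B_j$ are surjective. Since $V_j$ has a multiplication with a left unit, the action of $A_0(R)$ on $E_*(R\wedge V_j)$ factors through $B_j$.

\begin{lemma}\label{lem:vanishing}
Suppose that $R$ has trivial stabilizers, and let $M$ be a $B_j$-module with a discrete semilinear $\G$-action. Then $H^s(\G;M)=0$ for $s>0$.
\end{lemma}

\begin{proof}
A homomorphism from $B_j$ to an algebraically closed field gives a geometric point of $A_0(R)$. So Lemma~\ref{lem:free} applies to $S_n$, and it remains to treat the quotient $\G/S_n=k^\times\rtimes\mathrm{Gal}(k/\bbF_p)$. The group $k^\times$ has order prime to $p$. The Galois group has no higher cohomology on a semilinear $W(k)$-module, since the trace $W(k)\to\bbZ_p$ is surjective.
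\end{proof}

\begin{prop}\label{prop:criterion}
A $K(n)$-local homotopy commutative ring $R$ is complex orientable if and only if it has trivial stabilizers.
\end{prop}

\begin{proof}
One direction follows from Lemma~\ref{lem:jets}. For the other, suppose that $R$ has trivial stabilizers. Put $P_j=\Sigma^{-2}\CP^j$ and $X_j=F(P_j,R)\wedge V_j$, so that $P_1=\s$ and $\holim_jX_j\simeq F(P_\infty,R)$. As $E^*P_j$ is free on finitely many even generators,
\[E_tX_j=E^0P_j\otimes_{E_0}E_t(R\wedge V_j).\]
This is a $B_j$-module, so Lemma~\ref{lem:vanishing} and~\eqref{eq:descent} give $\pi_0X_j=(E_0X_j)^{\G}$.

Consider the submodules $M_j=E^0P_j\otimes_{E_0}B_j$ of $E_0X_j$. The map $M_{j+1}\to M_j$ is surjective, and its kernel has no $H^1$ by Lemma~\ref{lem:vanishing}. It is therefore surjective on invariants. Starting from $1\in M_1=B_1$ we obtain an element of $\lim_j\pi_0X_j$, which lifts to a map $f\colon P_\infty\to R$ by the Milnor sequence.

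Let $c\in\pi_0R$ be the restriction of $f$ to the bottom cell. It maps to $1$ in $B_1$, so it acts as the identity on $E_*(R\wedge V_1)$. Multiplication by $c$ is thus a $K(n)$-equivalence of $R$. Hence $c$ is a unit and $c^{-1}f$ is a complex orientation.
\end{proof}

\subsection{Lifting fixed points}
For $\bbE_\infty$-rings, fixed points lift to characteristic zero.

\begin{prop}\label{prop:lift}
Let $R$ be a $K(n)$-local $\bbE_\infty$-ring and $g\in\Stab(R)$. Then there are an algebraically closed field $L\supset k$ and a map of graded $E_*$-algebras $f\colon A_{2*}(R)\to E(L)_{2*}$ with $f\circ g=g\circ f$.
\end{prop}

\begin{proof}
Let $x\colon A_0(R)\to L$ be a geometric point fixed by $g$, and use it to view $L$ as a $k$-algebra. By Theorem~\ref{thm:cofree} it lifts to a unique $\bbT$-algebra map $f\colon A_0(R)\to E(L)_0$.

The element $g$ acts on $\LK(E\wedge R)$ and on $E(L)$ by $\bbE_\infty$-automorphisms which cover the same automorphism of $E$. The monad $\bbT$ and its action on homotopy groups are natural for such automorphisms. By transport of structure, $g^{-1}\circ f\circ g$ is again a map of $\bbT$-algebras. Its reduction is $x\circ g=x$, because $g$ acts trivially on $L$. By uniqueness it equals $f$. Finally we extend $f$ to all even degrees by $u\mapsto u$. The extension commutes with $g$ since $g(u)\in E_0u$.
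\end{proof}

\section{Invariant elements in Lubin--Tate rings}\label{sec:lifts}

We now show that an automorphism of $\Gamma$ can rarely fix an element of $E(L)_*$ of nonzero degree. This section is purely algebraic. We fix an algebraically closed field $L\supset k$.

\subsection{Lifts with extra automorphisms}
By a \emph{lift} we mean a formal group law $H$ reducing to $\Gamma$, defined over the ring of integers $\cO$ of a finite extension of $W(L)[1/p]$. The valuation $v$ is normalized by $v(p)=1$. We write $v_1(H)\in\cO/p$ for the coefficient of $x^p$ in $[p]_H(x)$. Up to a unit it is independent of the coordinate. We say that $g\in S_n$ \emph{acts on $H$} if it is the reduction of an automorphism of $H$.

\begin{prop}\label{prop:cm}
Let $g\in S_n$.
\begin{enumerate}[(i)]
\item There is a lift on which $g$ acts.
\item If $g$ has order $p$, then $g$ acts on a lift $H$ with $v_1(H)\neq0$.
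\item For every $t\geq1$ there is an $r\geq0$ such that $g^{p^r}$ acts on a lift $H$ with $v_1(H)^t\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F=\bbQ_p(g)\subset D$. This is a field, and we choose a uniformizer $\pi$ and write $q$ for the order of its residue field. The inclusion $\cO_F\subset\cO_D$ makes $\Gamma$ a formal $\cO_F$-module over $L$ of height $h=n/[F:\bbQ_p]$. By~\cite[\S 4]{Drinfeld} and~\cite[\S 12]{GrossHopkins}, its universal deformation is defined over $\breve\cO_F[[w_1,\dots,w_{h-1}]]$, where $\breve\cO_F=\cO_F\otimes_{W(\bbF_q)}W(L)$, and the parameters can be chosen so that
\[[\pi](x)\equiv w_1x^q\mod(\pi,x^{q+1}).\]
When $h=1$ there are no parameters, and $w_1$ stands for a unit. Setting the parameters to zero gives a lift on which all of $\cO_F$ acts. This proves (i).

In (ii) we have $F=\bbQ_p(\zeta_p)$ and $q=p$. If $h=1$ we take the lift just constructed. If $h>1$ we specialize $w_1$ to $\pi^{1/2}$ and the other parameters to zero. In both cases we obtain a lift $H$ such that
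\begin{equation}\label{eq:nonzero}
[\pi]_H(x)\not\equiv0\mod(\pi,x^{p+1}),
\end{equation}
and this property does not depend on the coordinate. Suppose that $v_1(H)=0$ in $\cO/p$. In a $p$-typical coordinate the logarithm is $x+(v_1/p)x^p+\cdots$, so its truncation in degree $p$ is integral and is itself a coordinate. In that coordinate $[\pi]_H(x)\equiv\pi x$ modulo $x^{p+1}$, which contradicts~\eqref{eq:nonzero}.

For (iii) we may assume $n\geq2$, since $v_1(H)$ is a unit when $n=1$. Start with a lift $H$ on which $\cO_F$ acts, and split its Tate module as $\bbZ_pe\oplus T'$. For $s\geq1$, let $C_s\subset H[p^s]$ be the image of $T'$, a subgroup of order $p^{(n-1)s}$. By~\cite[Theorems 1.4 and 1.5]{Lubin}, over a finite extension there is a quotient isogeny
\[\varphi_s\colon H\longrightarrow H_s,\qquad\varphi_s(x)=\prod_{c\in C_s}(x+_Hc).\]
Its reduction is $x\mapsto x^{p^{(n-1)s}}$. As $\Gamma$ is defined over $\bbF_p$, it follows that $H_s$ is a lift. We take $s$ divisible by $n$, so that the reduction of $\varphi_s$ is a power of $[p]_\Gamma$ and hence central in $\cO_D$. Choose $r$ with $g^{p^r}\in1+p^s\cO_F$. Then $g^{p^r}$ fixes $C_s$ pointwise and descends to an automorphism of $H_s$. By centrality this automorphism reduces to $g^{p^r}$.

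It remains to show that the valuation of $v_1(H_s)$ tends to zero. Let $\delta>0$ be the valuation of a uniformizer of the ring over which $H$ is defined. For every point $y$ of $H$ we have
\[v([p]y)\geq\min\{p^nv(y),\,v(y)+\delta\}.\]
The valuations of the nonzero $p$-torsion points of any lift add up to $1$, by Weierstrass preparation. So if $z$ has exact order $p^{s+1}$, the valuations of $z,[p]z,\dots,[p^s]z$ increase and are at most $1$. At most $1/\delta$ of these $s$ steps add $\delta$ or more, and each of the others multiplies the valuation by at least $p^n$. Therefore
\[v(z)\leq c_0\,p^{-ns},\qquad\text{where }c_0=p^{n/\delta}.\]

Let $e_1\in H[p]$ be the image of $e$. Then $H_s[p]=\varphi_s(\langle e_1\rangle\oplus C_{s+1})$, and $Z=\varphi_s\langle e_1\rangle$ has order $p$. A point of $H_s[p]$ outside $Z$ has the form $\varphi_s(z)$, where every point of the coset $z+_HC_s$ has exact order $p^{s+1}$. Its valuation is thus at most $p^{(n-1)s}c_0p^{-ns}=c_0p^{-s}$. The sum $\epsilon$ of the valuations of these $p^n-p$ points is at most $c_0p^{n-s}$. Each nonzero point of $Z$ has valuation $(1-\epsilon)/(p-1)$, which exceeds $c_0p^{-s}$ for large $s$. The Newton polygon of $[p]_{H_s}(x)$ then has a vertex at $(p,\epsilon)$, so the coefficient of $x^p$ has valuation $\epsilon$. For large $s$ we have $t\epsilon<1$, as required.
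\end{proof}

\subsection{Consequences for invariants}

\begin{prop}\label{prop:invariants}
Let $g\in S_n$ fix an element $w\in E(L)_{2d}$ with $d\neq0$.
\begin{enumerate}[(i)]
\item If $w$ divides a power of $p$, then $g^d=1$.
\item If $w\equiv v_1^t$ modulo $p$ for some $t\geq1$, then $g$ has finite order.
\item If $w\equiv v_1$ modulo $p$, then $g=1$.
\end{enumerate}
\end{prop}

\begin{proof}
A lift $H$ is classified by a map $E(L)_0\to\cO$. This identifies $E(L)_{2d}\otimes_{E(L)_0}\cO$ with the $d$th tensor power of the module of invariant differentials of $H$. Write $w(H)$ for the image of $w$ in this line. Suppose that $g'\in S_n$ fixes $w$ and is the reduction of an automorphism of $H$ with derivative $\lambda$. Then $g'$ fixes the classifying map and acts on the line by $\lambda^{\pm d}$. If $w(H)\neq0$, it follows that $\lambda^d=1$. In characteristic zero an automorphism is determined by its derivative, so $(g')^d=1$.

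In (i) we have $w(H)\neq0$ for every lift, and we apply this observation to the lift of Proposition~\ref{prop:cm}(i). In (ii) the lift of Proposition~\ref{prop:cm}(iii) has $w(H)\neq0$, so $g^{p^rd}=1$. In (iii), suppose that $g\neq1$. By (ii), some power $g'$ of $g$ has order $p$. The lift of Proposition~\ref{prop:cm}(ii) has $w(H)\neq0$, and $d=p-1$. This gives $(g')^{p-1}=1$, a contradiction.
\end{proof}

\section{Trivial actions and periodicity}\label{sec:main}

In this section we prove the two main theorems. The link between the stable stems and the previous section is the following lemma.

\begin{lemma}\label{lem:einvariant}
Let $R$ be a $K(n)$-local homotopy commutative ring. Suppose that $\theta\in\pi_{2d-1}\s$ has nonzero $e$-invariant and maps to zero in $\pi_*R$. Then $d=t(p-1)$ with $t\geq1$, and there is a $\G$-invariant element $w\in A_{2d}(R)$ with $w\equiv v_1^t$ modulo $p$.
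\end{lemma}

\begin{proof}
Let $C\theta$ be the cofibre of $\theta$. By assumption the extension of comodules
\[0\longrightarrow BP_*\longrightarrow BP_*C\theta\longrightarrow\Sigma^{2d}BP_*\longrightarrow0\]
does not split. It splits rationally since $\theta$ is torsion. Let $z\in BP_{2d}C\theta$ lift the generator of the quotient, and choose a primitive element $w=a+p^jz$ with $a\in BP_{2d}$ and $j\geq0$ minimal. Then $j\geq1$, and $a$ is not divisible by $p$, as otherwise $w/p$ would be primitive. The reduction of $a$ is a nonzero primitive of $BP_*/p$, and these primitives form the ring $\bbF_p[v_1]$ by~\cite[Theorem 4.3.2]{Ravenel}. After scaling by a unit we have $w\equiv v_1^t$ modulo $p$, with $d=t(p-1)$.

A nonzero multiple of $w$ is a Hurewicz image and $E_*C\theta$ is torsion-free, so the image of $w$ in $E_*C\theta$ is $\G$-invariant. We map it to $A_*(R)$ along an extension $C\theta\to R$ of the unit.
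\end{proof}

\begin{prop}\label{prop:stab}
Let $R$ be a $K(n)$-local $\bbE_\infty$-ring and $g\in\Stab(R)$.
\begin{enumerate}[(i)]
\item If $\pi_*R[1/p]$ has a unit of degree $2d\neq0$, then $g^d=1$.
\item If an element with nonzero $e$-invariant maps to zero in $\pi_*R$, then $g$ has finite order.
\item If $\alpha_1$ maps to zero in $\pi_*R$, then $g=1$.
\end{enumerate}
\end{prop}

\begin{proof}
In (i) some element of $\pi_{2d}R$ divides a power of $p$, and we let $w\in A_{2d}(R)$ be its image. In (ii) and (iii) we take $w$ from Lemma~\ref{lem:einvariant}, noting that $\alpha_1$ has nonzero $e$-invariant and gives $t=1$. In each case $w$ is invariant. The map of Proposition~\ref{prop:lift} takes it to a $g$-invariant element of $E(L)_*$, to which Proposition~\ref{prop:invariants} applies.
\end{proof}

\subsection{Trivial actions}
We write $\kos{\s}{\alpha_1}$ for the free $\bbE_\infty$-ring on the spectrum $C\alpha_1$ under $\s$. It has an $\bbE_\infty$-map to every $\bbE_\infty$-ring in which $\alpha_1$ vanishes.

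\begin{prop}\label{prop:even}
The homotopy groups of $P=\LK(\kos{\s}{\alpha_1})$ are concentrated in even degrees.
\end{prop}

\begin{proof}
We have $E\wedge C\alpha_1\simeq E\vee\Sigma^{2p-2}E$ as $E$-modules under $E$. So $\LK(E\wedge P)$ is the free $K(n)$-local $\bbE_\infty$-$E$-algebra on one class of even degree. By~\cite[\S 3]{Rezk}, this is the $K(n)$-localization of a free $E$-module on even generators. Hence the groups $E_*(P\wedge V_j)$ are even and form a tower of surjections.

By Proposition~\ref{prop:stab}(iii), $P$ has trivial stabilizers. Lemma~\ref{lem:vanishing} and~\eqref{eq:descent} show that $\pi_*(P\wedge V_j)=E_*(P\wedge V_j)^{\G}$, and that these groups also form a tower of surjections. Thus $\pi_*P$ is their limit.
\end{proof}

\begin{thm}\label{thm:main}
The following are equivalent for a $K(n)$-local $\bbE_\infty$-ring $R$.
\begin{enumerate}[(i)]
\item The element $\alpha_1$ maps to zero in $\pi_{2p-3}R$.
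\item All of $\pi_{>0}\s$ maps to zero in $\pi_*R$.
\item The ring $\pi_*R[1/p]$ has a unit of degree $2d$ with $d$ prime to $p$.
\item The ring spectrum $R$ is complex orientable.
\item There is a map of $\bbE_2$-rings $MU\to R$.
\end{enumerate}
In this case $\pi_*R$ has a unit of degree $2(p^n-1)$.
\end{thm}

\begin{proof}
Chadwick and Mandell~\cite{ChadwickMandell} show that an $\bbE_2$-ring with even homotopy groups receives an $\bbE_2$-map from $MU$. This applies to the ring $P$ of Proposition~\ref{prop:even}, so (i) implies (v). Clearly (v) implies (iv). If (iv) holds, the unit of $R$ factors through $MU$, whose homotopy is torsion-free, and (ii) follows. Condition (ii) contains (i).

If $R$ is complex oriented, then $v_n\in\pi_{2(p^n-1)}R$ acts invertibly on $K(n)_*R$, because $v_n$ is invariant modulo $(p,v_1,\dots,v_{n-1})$. So $v_n$ is a unit, which gives (iii) and the last sentence. Conversely, assume (iii). Every $g\in\Stab(R)$ has $g^d=1$ by Proposition~\ref{prop:stab}(i), and $S_n$ is a pro-$p$ group. Thus $R$ has trivial stabilizers, and (iv) follows from Proposition~\ref{prop:criterion}.
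\end{proof}

\begin{cor}\label{cor:categories}
Let $\C$ be a presentably symmetric monoidal stable $\infty$-category with $K(n)$-local mapping spectra. The following are equivalent.
\begin{enumerate}[(i)]
\item The element $\alpha_1$ acts by zero on the unit object.
\item The action of $\Ho(\Sp)$ on $\Ho(\C)$ is essentially trivial.
\item The action of $\Ho(\Sp)$ on $\Ho(\C)$ is trivial.
\item The action of $\Ho(\Sp)$ factors through an action of $\Ho(MU\Mod)$.
\end{enumerate}
\end{cor}

\begin{proof}
Positive stems become zero in $\Ho(MU\Mod)$, so each condition implies the one before it. Assume (i), and let $R$ be the endomorphism $\bbE_\infty$-ring of the unit. Theorem~\ref{thm:main} gives an $\bbE_2$-map $MU\to R$. The functor $\Sp\to\C$ then factors as a composite of monoidal functors $\Sp\to MU\Mod\to R\Mod\to\C$, which proves (iv).
\end{proof}

\subsection{Periodicity}
The homotopy fixed point spectrum $E^{hU_0}$ is a Galois extension of $\LK\s$ with group $Q=\G/U_0$, see~\cite[Theorem 5.4.4]{Rognes}. The thick tensor ideal generated by $E$ in the $K(n)$-local category contains the unit, by the theorem of Hopkins and Ravenel in the form~\cite[Proposition 10.10]{Mathew}. The same then holds for $E^{hU_0}$, since $E$ is a module over it. So if $I$ is the fibre of $\LK\s\to E^{hU_0}$, the map $I^{\otimes s}\to\LK\s$ is null for some $s$. We fix such an $s$ and put
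\[N=2(p^n-1)\,|Q|^{s+1}.\]

\begin{thm}\label{thm:periodic}
The following are equivalent for a $K(n)$-local $\bbE_\infty$-ring $R$.
\begin{enumerate}[(i)]
\item Some element with nonzero $e$-invariant maps to zero in $\pi_*R$.
\item The image of $\pi_{>0}\s$ in $\pi_*R$ is annihilated by $N$.
\item The ring $\pi_*R[1/p]$ has a unit of nonzero degree.
\item The ring $\pi_*R$ has a unit of degree $N$.
\item Every element of $\Stab(R)$ has finite order.
\end{enumerate}
If $p-1$ does not divide $n$, they hold if and only if $R$ is complex orientable.
\end{thm}

\begin{proof}
The image of $J$ contains elements whose $e$-invariants have arbitrarily large $p$-power order~\cite{Adams}. So some multiple $N\theta$ has nonzero $e$-invariant, and (ii) implies (i). Clearly (iv) implies (iii). Each of (i) and (iii) implies (v) by Proposition~\ref{prop:stab}, after squaring the unit if its degree is odd.

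Assume (v), and put $R'=E^{hU_0}\otimes R$. The ring $A_0(E^{hU_0})$ is a product of copies of $E_0$ indexed by $Q$, and $\G$ permutes the factors by translation~\cite{DevinatzHopkins}. Hence $\Stab(E^{hU_0})\subseteq U_0$, and
\[\Stab(R')\subseteq U_0\cap\Stab(R)\subseteq\{1\}\]
because $U_0$ is torsion-free. By Proposition~\ref{prop:criterion}, $R'$ is complex orientable.

The image of $\pi_{>0}\s$ therefore lies in the kernel of $\pi_*R\to\pi_*R'$, and Lemma~\ref{lem:finite} gives (ii). By Theorem~\ref{thm:main}, $\pi_*R'$ has a unit of degree $2(p^n-1)$. The product $x$ of its $Q$-conjugates is an invariant unit. By Lemma~\ref{lem:finite}, both $x^{|Q|^s}$ and its inverse lift to $\pi_*R$, and the product of the lifts differs from $1$ by a nilpotent element. This gives (iv).

If $p-1$ does not divide $n$, then $S_n$ is torsion-free. In that case (v) says that $R$ has trivial stabilizers, and Proposition~\ref{prop:criterion} gives the last claim.
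\end{proof}

\section{Examples and applications}\label{sec:examples}

We first apply the theorems to familiar ring spectra and test their hypotheses. We then turn to other chromatic localizations, and finally to associative ring spectra. We write $X(r)$ for Ravenel's Thom spectrum over $\Omega SU(r)$. It is an $\bbE_2$-ring whose unit extends over $\Sigma^{-2}\CP^r$.

\subsection{Fixed points, bordism and chromatic defect}

\begin{exam}
Let $H\subset\G$ be a closed subgroup. Multiplication gives an $H$-equivariant ring map $A_0(E^{hH})\to E_0$, so $H\cap S_n\subseteq\Stab(E^{hH})$. Hence $E^{hH}$ detects $\alpha_1$ whenever $H\cap S_n\neq\{1\}$. If $H$ is infinite, it meets $U_0$ nontrivially, and $E^{hH}$ detects every element with nonzero $e$-invariant.
\end{exam}

\begin{exam}
The image of $J$ maps to zero in $\pi_*MO\langle r\rangle$ in large degrees. So for every $r$ the spectrum $\LK MO\langle r\rangle$ is periodic, with a period independent of $r$. It is complex orientable if $p-1$ does not divide $n$.
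\end{exam}

The \emph{chromatic defect} of $R$ is the least $r$ such that $R\wedge X(r)$ is complex orientable. Carrick~\cite{Carrick} shows that it equals $p^{n/(p-1)}$ for $E^{hC_p}$, and suggests this number as an upper bound for many fixed point spectra. After localization, the bound holds for all periodic $\bbE_\infty$-rings.

\begin{cor}
Suppose that $p-1$ divides $n$ and that $R$ satisfies the conditions of Theorem~\ref{thm:periodic}. Then $\LK(R\wedge X(r))$ is complex orientable for $r=p^{n/(p-1)}$.
\end{cor}

\begin{proof}
Otherwise, by Proposition~\ref{prop:criterion} and Theorem~\ref{thm:periodic}(v), the set $\Stab(\LK(R\wedge X(r)))$ contains an element $g$ of order $p$. Then $g-1\in\cO_D$ has valuation $1/(p-1)$, so the series $g(z)-_\Gamma z$ starts in degree $r$. This contradicts Lemma~\ref{lem:jets}.
\end{proof}

\begin{exam}\label{ex:sharp}
The element $\alpha_1$ vanishes in the $\bbE_2$-ring $R=\LK X(p)$. The ring $A_0(R)/\m$ classifies strict coordinates on $\Gamma$ modulo $z^{p+1}$, so every $g$ with $g(z)\equiv z$ modulo $z^{p+1}$ acts trivially on it. By Proposition~\ref{prop:criterion}, $R$ is not complex orientable.

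The $\bbE_\infty$-ring $\kos{\s}{\alpha_1}$ is not complex orientable either. Its rational homotopy is polynomial on one class of degree $2p-2$. Choose a ring map to a Lubin--Tate spectrum of height two. By the proof of Lemma~\ref{lem:einvariant}, the image on homotopy groups lies in $\bbQ[w]$ for an element $w\equiv v_1$ modulo $p$. A complex orientation would make the unit $v_2$ a rational multiple of $w^{p+1}$. This is impossible, as $w^{p+1}$ is neither a unit nor divisible by $p$.
\end{exam}

\subsection{$E(n)$-local ring spectra}
For $E(n)$-local rings we obtain the following part of Baker's conjecture.

\begin{cor}
Let $R$ be an $\bbE_\infty$-ring in which $\alpha_1$ vanishes. Then every stable stem of Adams--Novikov filtration greater than $n$ maps to zero in $\pi_*L_nR$.
\end{cor}

\begin{proof}
For $i\geq1$ the fibre of $L_iR\to L_{i-1}R$ is $M_i\s\wedge L_{K(i)}R$, where $M_i\s$ is the monochromatic layer of the sphere. It is an $MU$-module by Theorem~\ref{thm:main}, and so is the rational spectrum $L_0R$. Let $I$ be the fibre of $\s\to MU$. A map from a spectrum $X$ to an $MU$-module restricts to zero on $I\wedge X$. By induction on $i$, the composite $I^{\wedge(i+1)}\to\s\to L_iR$ is null. An element of filtration greater than $n$ factors through $I^{\wedge(n+1)}$.
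\end{proof}

\subsection{The telescope conjecture}
Telescopic localization $L_{T(n)}$ differs from $\LK$ for $n\geq2$, by Burklund, Hahn, Levy and Schlank~\cite{BHLS}. The following statement is due to Burklund, Clausen and Levy. Our source for it is the account in~\cite[Theorem 2]{BenMoshe}, so we record the form we need as a hypothesis.

\begin{hyp}\label{hyp:bcl}
The system of Galois extensions $E^{hU}$ of $\LK\s$, for $U\subset\G$ open and normal, lifts to a system of $\G/U$-Galois extensions $\s_U$ of $L_{T(n)}\s$. The equivariant map $\colim_U\s_U\to E$ is a $T(n)$-equivalence.
\end{hyp}

\begin{thm}\label{thm:telescope}
Assume Hypothesis~\ref{hyp:bcl}. Let $R$ be an $\bbE_\infty$-ring such that $\LK R$ satisfies the conditions of Theorem~\ref{thm:periodic}. Then $L_{T(n)}M\simeq\LK M$ for every $R$-module $M$. In particular, a $T(n)$-local $\bbE_\infty$-ring which satisfies one of the conditions (i)--(iv) of that theorem is $K(n)$-local.
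\end{thm}

\begin{proof}
Choose a finite homotopy commutative ring $V$ of type $n$, see~\cite{Burklund}, and put $R_U=\s_U\wedge V\wedge R$. These spectra are $T(n)$-local, and their colimit is $R_\infty=E\wedge V\wedge R$.

For $U'\subset U$, the Galois extension $\s_U\to\s_{U'}$ is dualizable and faithful, by~\cite[Propositions 6.2.1 and 6.3.3]{Rognes} and the Tate vanishing theorem of~\cite{Kuhn}. Let $I$ be its fibre. The colimit of the duals of the tensor powers of $I$ vanishes after extension to $\s_{U'}$, and so is zero. Since $\s_U\wedge V$ is compact among $T(n)$-local $\s_U$-modules, $I^{\otimes m}\wedge V\to\s_U\wedge V$ is null for some $m$. Thus Lemma~\ref{lem:finite} applies to $R_U\to R_{U'}$. In particular, the kernel of $\pi_0R_U\to B=\pi_0R_\infty$ consists of nilpotent elements.

The ring $B$ receives an equivariant map from $A_0(\LK R)$, and $\m$ is nilpotent in $B$. By Theorem~\ref{thm:periodic}(v), the action of $U_0$ on $B$ satisfies the hypothesis of Lemma~\ref{lem:free}. So for $U\subset U_0$ there is $a\in B^U$ with $\sum_{\gamma\in U_0/U}\gamma a=1$. It comes from a $U$-invariant element of some $\pi_0R_{U'}$. By Lemma~\ref{lem:finite}, a power $a^{p^r}$ lifts to an element $b\in\pi_0R_U$. The transfer $\tr(b)\in\pi_0R_{U_0}$ maps to $\sum_\gamma\gamma a^{p^r}\in1+pB$. As $p$ is nilpotent in $B$, the element $\tr(b)-1$ is nilpotent, and $\tr(b)$ is a unit. The map $y\mapsto\tr(b)^{-1}\tr(by)$ is then a retraction of $R_{U_0}\to R_U$.

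It follows that $\pi_*(R_{U_0}\wedge X)\to\pi_*(R_\infty\wedge X)$ is injective for every spectrum $X$. If $X$ is $K(n)$-acyclic, the target vanishes, and $R\wedge X$ is $T(n)$-acyclic because $\s_{U_0}$ is faithful. Take for $X$ the fibre of $M\to\LK M$. It is an $R$-module, hence a retract of $R\wedge X$, and so it is $T(n)$-acyclic. As $\LK M$ is $T(n)$-local, the result follows.
\end{proof}

\subsection{An associative counterexample}
In this subsection $p=2$, and $\mathcal{A}_*$ is the dual Steenrod algebra. Recall that the May spectral sequence has $E_1=\bbF_2[h_{i,j}\mid i\geq1,\ j\geq0]$, where $h_{i,j}$ has Adams filtration one and stem $2^j(2^i-1)-1$, and
\[d_1h_{i,j}=\sum_{0<l<i}h_{l,j}\,h_{i-l,l+j},\]
see~\cite[\S 3.2]{Ravenel}. The monomial $h_{2,2}^4$ represents the class $g_2\in\Ext_{\mathcal{A}_*}^{4,48}(\bbF_2,\bbF_2)$, which survives the Adams spectral sequence and detects an element $\bar\kappa_2\in\pi_{44}\s$, see~\cite{Tangora,BMT,Isaksen}.

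Let $Y_\eta$ and $Y_\sigma$ be the free associative ring spectra on the spectra $C\eta$ and $C\sigma$ under $\s$, and put $Y=Y_\eta\wedge Y_\sigma$.

\begin{prop}\label{prop:kappa}
The elements $\eta$, $\nu$ and $\sigma$ map to zero in $\pi_*Y$, and $\bar\kappa_2$ does not.
\end{prop}

\begin{proof}
We have $H_*(Y;\bbF_2)=\bbF_2[a,b]$, with coactions $a\mapsto1\otimes a+\xi_1^2\otimes1$ and $b\mapsto1\otimes b+\xi_1^8\otimes1$. So $y=b+a^4$ is primitive, and $H_*Y\cong\bbF_2[\xi_1^2]\otimes\bbF_2[y]$ as a comodule algebra. Put $\cB=\mathcal{A}_*/(\xi_1^2)$. By change of rings, the Adams spectral sequence of $Y$ has the commutative $E_2$-page
\[E_2=\Ext_{\cB}(\bbF_2,\bbF_2)[y],\]
with $y$ in stem $8$ and filtration $0$. The May spectral sequence for $\cB$ is obtained by setting $h_{1,j}=0$ for $j\geq1$. Its generators in stems at most $45$ are as follows.
\[
\begin{array}{c|ccccc|cccccc}
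&h_{1,0}&h_{2,0}&h_{3,0}&h_{4,0}&h_{5,0}&h_{2,1}&h_{2,2}&h_{3,1}&h_{2,3}&h_{3,2}&h_{4,1}\\ \hline
\text{stem}&0&2&6&14&30&5&11&13&23&27&29
\end{array}
\]
There is nothing in stem $3$, so $\nu$ maps to zero. The elements $\eta$ and $\sigma$ do so by construction.

We next show that $g_2$ is nonzero in $\Ext_{\cB}$. We pass to the further Hopf quotient $\bbF_2[\xi_2,\xi_4,\xi_6,\dots]$, whose May spectral sequence has the generators $h_{i,j}$ with $i$ even. There the $h_{2,j}$ are permanent cycles and $d_1h_{4,j}=h_{2,j}h_{2,j+2}$. The monomials of stem $45$ and filtration $3$ are
\[h_{2,2}^2h_{2,3},\qquad h_{2,1}h_{2,2}h_{4,1},\qquad h_{2,0}h_{4,0}h_{4,1}.\]
The first is a permanent cycle. The differential $d_1$ takes the other two to
\[h_{2,1}^2h_{2,2}h_{2,3}\qquad\text{and}\qquad h_{2,0}^2h_{2,2}h_{4,1}+h_{2,0}h_{2,1}h_{2,3}h_{4,0}.\]
These two elements and $h_{2,2}^4$ are linearly independent, so $h_{2,2}^4$ is never hit. Thus $g_2$ is nonzero in $\Ext_{\cB}$, and its image in $E_2$ lies outside the ideal $(y)$.

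It remains to show that all Adams boundaries in stem $44$ and filtration $4$ lie in $(y)$. They come from stem $45$ and filtration at most $2$. Filtration $0$ is concentrated in even stems.

In filtration $2$, the table gives no monomial in stem $45$ and only $h_{4,0}h_{2,3}$ in stem $37$. The latter supports the May differential $(h_{1,0}h_{3,1}+h_{2,0}h_{2,2})h_{2,3}\neq0$. So each class of $E_2$ in stem $45$ and filtration $2$ has the form $y^2z$, and $d_2(y^2z)=y^2d_2(z)$ lies in $(y)$.

In filtration $1$, there is no generator in stems $45$, $37$ or $21$. The only one in stem $29$ is $h_{4,1}$, which supports the May differential $h_{2,1}h_{2,3}$. So each class of $E_2$ in stem $45$ and filtration $1$ has the form $y^4z$. If it is a $d_2$-cycle then so is $z$, since $y$ is not a zero divisor in $E_2$. Moreover $d_3(y^4)=0$, as $y^4$ is the square of a $d_2$-cycle. Hence $d_3(y^4z)=y^4d_3(z)$ is represented by an element of $(y)$.

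The image of $g_2$ is therefore nonzero in $E_\infty$, and it detects the image of $\bar\kappa_2$.
\end{proof}

\begin{thm}\label{thm:counter}
Let $R=\colim_rY^{\wedge r}$ be the infinite smash power of $Y$. Every Hopf element acts by zero on every compact $R$-module, and $\bar\kappa_2$ acts nontrivially on $R$.
\end{thm}

\begin{proof}
The multiplication $Y^{\wedge r}\to Y$ is a map of spectra under $\s$. By Proposition~\ref{prop:kappa}, $\bar\kappa_2$ is nonzero in each $\pi_*Y^{\wedge r}$, and hence in $\pi_*R$.

A compact $R$-module is a retract of a finite cell module, and a finite cell module is induced from a $Y^{\wedge r}$-module $M$ for some $r$. Write $R=Y^{\wedge r}\wedge R'$, where $R'$ is the smash product of the remaining factors. The induced module is then $M\wedge R'$. Each of $\eta$, $\nu$ and $\sigma$ vanishes in $\pi_*R'$, so it acts by a null $R'$-module map on $R'$, and by a null $R$-module map on $M\wedge R'$. The odd primary Hopf elements act by zero since $R$ is $2$-local.
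\end{proof}

\begin{rem}
In~\cite[Definition 4.12]{IRW}, essential triviality is also formulated by testing on a compact generator. In that formulation $R\Mod$ is a counterexample to~\cite[Conjecture 4.13]{IRW}. We do not use the passage from a generator to all objects in~\cite[Proposition 4.11]{IRW}, since the splitting in its proof is a map of spectra and need not be a map of modules. Accordingly we make no claim about non-compact $R$-modules.
\end{rem}

\subsection{Summary}
Theorems~\ref{thm:main} and~\ref{thm:periodic} sort the $K(n)$-local $\bbE_\infty$-rings into the three classes of Table~\ref{table:summary}. The middle class occurs exactly when $p-1$ divides $n$.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c|c}
&Trivial&Nontrivial, all&An element of\\[-0.5em]
Stabilizers&&of finite order&infinite order\\ \hline
$\alpha_1=0$&yes&no&no\\
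Complex orientable&yes&no&no\\
Periodic&yes&yes&no\\
Image of $\pi_{>0}\s$&zero&annihilated by $N$&unbounded exponent\\
Example&$\LK(\kos{\s}{\alpha_1})$&$E^{hC_p}$&$\LK\s$
\end{tabular}
\medskip
\caption{The three kinds of $K(n)$-local $\bbE_\infty$-rings.}
\label{table:summary}
\end{table}

\begin{thebibliography}{99}

\bibitem{Adams} J.~F. Adams, \emph{On the groups $J(X)$. IV}, Topology 5 (1966), 21--71.

\bibitem{Baker} A.~Baker, \emph{Characteristics for $\mathcal{E}_\infty$ ring spectra}, arXiv:1405.3695.

\bibitem{BMT} M.~G. Barratt, M.~E. Mahowald and M.~C. Tangora, \emph{Some differentials in the Adams spectral sequence. II}, Topology 9 (1970), 309--316.

\bibitem{BarthelHeard} T.~Barthel and D.~Heard, \emph{The $E_2$-term of the $K(n)$-local $E_n$-Adams spectral sequence}, Topology Appl. 206 (2016), 190--214.

\bibitem{BenMoshe} S.~Ben-Moshe, \emph{The redshift bound from Quillen--Lichtenbaum}, arXiv:2608.02180.

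\bibitem{Bourbaki} N.~Bourbaki, \emph{Commutative algebra. Chapters 1--7}, Springer, 1989.

\bibitem{Burklund} R.~Burklund, \emph{Multiplicative structures on Moore spectra}, arXiv:2203.14787.

\bibitem{BHLS} R.~Burklund, J.~Hahn, I.~Levy and T.~M. Schlank, \emph{$K$-theoretic counterexamples to Ravenel's telescope conjecture}, arXiv:2310.17459.

\bibitem{BSY} R.~Burklund, T.~M. Schlank and A.~Yuan, \emph{The chromatic Nullstellensatz}, arXiv:2207.09929.

\bibitem{Carrick} C.~Carrick, \emph{Chromatic defect, Wood's theorem, and higher real $K$-theories}, arXiv:2402.17519.

\bibitem{ChadwickMandell} S.~G. Chadwick and M.~A. Mandell, \emph{$E_n$ genera}, Geom. Topol. 19 (2015), 3193--3232.

\bibitem{CHR} S.~U. Chase, D.~K. Harrison and A.~Rosenberg, \emph{Galois theory and Galois cohomology of commutative rings}, Mem. Amer. Math. Soc. 52 (1965).

\bibitem{Cohen} J.~M. Cohen, \emph{The decomposition of stable homotopy}, Ann. of Math. 87 (1968), 305--320.

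\bibitem{DevinatzHopkins} E.~S. Devinatz and M.~J. Hopkins, \emph{Homotopy fixed point spectra for closed subgroups of the Morava stabilizer groups}, Topology 43 (2004), 1--47.

\bibitem{Drinfeld} V.~G. Drinfeld, \emph{Elliptic modules}, Math. USSR-Sb. 23 (1974), 561--592.

\bibitem{GoerssHopkins} P.~G. Goerss and M.~J. Hopkins, \emph{Moduli spaces of commutative ring spectra}, in: Structured ring spectra, London Math. Soc. Lecture Note Ser. 315 (2004), 151--200.

\bibitem{Gross} B.~H. Gross, \emph{On canonical and quasi-canonical liftings}, Invent. Math. 84 (1986), 321--326.

\bibitem{GrossHopkins} M.~J. Hopkins and B.~H. Gross, \emph{Equivariant vector bundles on the Lubin--Tate moduli space}, Contemp. Math. 158 (1994), 23--88.

\bibitem{HoveyStrickland} M.~Hovey and N.~P. Strickland, \emph{Morava $K$-theories and localisation}, Mem. Amer. Math. Soc. 139 (1999), no.~666.

\bibitem{Isaksen} D.~C. Isaksen, \emph{Stable stems}, Mem. Amer. Math. Soc. 262 (2019), no.~1269.

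\bibitem{IRW} J.~Ishak, C.~Roitzheim and J.~Williamson, \emph{Levels of algebraicity in stable homotopy theories}, arXiv:2110.03138.

\bibitem{Kuhn} N.~J. Kuhn, \emph{Tate cohomology and periodic localization of polynomial functors}, Invent. Math. 157 (2004), 345--370.

\bibitem{Lubin} J.~Lubin, \emph{Finite subgroups and isogenies of one-parameter formal Lie groups}, Ann. of Math. 85 (1967), 296--302.

\bibitem{Mathew} A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016), 403--541.

\bibitem{MNN15} A.~Mathew, N.~Naumann and J.~Noel, \emph{On a nilpotence conjecture of J.~P. May}, J. Topol. 8 (2015), 917--932.

\bibitem{MNN19} A.~Mathew, N.~Naumann and J.~Noel, \emph{Derived induction and restriction theory}, Geom. Topol. 23 (2019), 541--636.

\bibitem{Ravenel} D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, second edition, AMS Chelsea, 2004.

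\bibitem{Rezk} C.~Rezk, \emph{The congruence criterion for power operations in Morava $E$-theory}, Homology Homotopy Appl. 11 (2009), 327--379.

\bibitem{Rognes} J.~Rognes, \emph{Galois extensions of structured ring spectra}, Mem. Amer. Math. Soc. 192 (2008), no.~898.

\bibitem{Tangora} M.~C. Tangora, \emph{On the cohomology of the Steenrod algebra}, Math. Z. 116 (1970), 18--64.

\end{thebibliography}

\end{document}
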